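\documentclass[aps,pra,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Mapping Solitons of Real Nonlinear Schr\"odinger Equations onto Attractors of Complex Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive localized solutions of nonlinear Schr\"odinger equations with real potentials, stable or not, are mapped onto exponentially attracting solitons of equations with bounded static complex potentials. The amplitude, the frequency and the nonlinearity are preserved. Linear gain and loss suffice, in every dimension and for every nonzero nonlinearity of integer power. In one dimension, added nonlinear loss makes the soliton attract all $H^1$ data outside a closed nowhere dense set. Examples include the cubic, quintic and Townes solitons.
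\end{abstract}

\maketitle

\section{Introduction}

A stationary wave in a medium with gain and loss has to balance the two, which makes solutions with real frequency hard to find~\cite{KYZ}. One remedy is to choose the wave first and compute the complex potential that supports it~\cite{AKSY}. Salerno~\cite{Salerno} turned this idea into a mapping from stationary solutions of the nonlinear Schr\"odinger (NLS) equation with real potentials to stationary solutions with complex potentials. The mapping guarantees a real frequency but gives no control of the dynamics. The examples in~\cite{Salerno} are reported, without details, to be stable, while the same inverse approach is known to produce unstable solutions as well~\cite{AKSY,LLM}.

Later work showed that non-symmetric potentials of Wadati type support whole families of solitons~\cite{Tsoy,KZ,NY}. In a recent study of potentials that are neither of this type nor ${\cal PT}$-symmetric, the solitons were found to be generically unstable~\cite{CCFK}. Stable dissipative solitons are known in media with localized gain~\cite{Malomed}, both with purely linear loss in one dimension~\cite{ZKK} and with nonlinear loss in two~\cite{KKV}. In all these works stability is examined model by model, mostly numerically. We know of no earlier construction that guarantees it for an arbitrary profile.

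Our aim is to prove that the freedom in the mapping is enough to give this guarantee. For every positive localized solution of a real NLS equation, under the regularity and decay conditions stated below, we obtain the following.
\begin{itemize}
\item If the nonlinearity is not identically zero, a bounded \emph{linear} complex potential makes the mapped solution an exponential attractor. Its basin contains an arbitrarily large ball, apart from a subset of a Lipschitz graph of codimension two. This holds in every dimension, even when the real soliton is unstable by collapse (Theorems~\ref{t:one} and~\ref{t:gen}).
\item In one dimension, with enough nonlinear loss, the basin is open and dense in the whole energy space (Theorem~\ref{t:glob}).
\end{itemize}

Section~II sets up the mapping and proves a criterion for attraction. Section~III constructs potentials that meet it, first on the line and then in any dimension. Section~IV summarizes the results and their limits.

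\section{Model Equations and Stabilizing Mapping}

For $x\in\R^d$ and an integer $p\ge1$ we consider
\begin{equation}\label{nls}
i\psi_t=-\tfrac12\Delta\psi+(V_l+iW_l)\psi+(s+iW_{nl})|\psi|^{2p}\psi ,
\end{equation}
with real coefficients depending on $x$. The model of~\cite{Salerno} is $d=p=1$, $s=\sigma+V_{nl}$. We call a function \emph{regular} if it is smooth and bounded together with all its derivatives.

Let $V$ and $s$ be real and regular, and let $A>0$ solve the real problem
\begin{equation}\label{real}
-\tfrac12\Delta A+VA+sA^{2p+1}=\omega A .
\end{equation}
We assume throughout that $a=\nabla\ln A$ is regular and that, for some $\kappa>0$,
\begin{align}
A(x)&\le CA(y)e^{-\kappa|x-y|}\quad\text{for $y$ between $0$ and $x$}, && \text{if } d=1,\label{dec1}\\
x\cdot a(x)&\le-\kappa|x|\quad\text{for large }|x|, && \text{if } d\ge2.\label{decd}
\end{align}
Any number of humps is allowed, and (\ref{dec1}) also admits the modulated tails of lattice solitons. Every positive function with these properties solves (\ref{real}) for a suitable regular $V$.

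For a real phase $\theta(x)$ and a constant $\gamma\ge0$, substitution shows that $Ae^{i\theta}e^{-i\omega t}$ solves (\ref{nls}) when
\begin{equation}\label{map}
V_l=V-\tfrac12|\nabla\theta|^2,\qquad
W_l=\tfrac12\Delta\theta+a\cdot\nabla\theta+\gamma A^{2p},\qquad
W_{nl}=-\gamma .
\end{equation}
This is the mapping of~\cite{Salerno}, with the kinetic term of the phase absorbed in the linear real potential. Its basic choice of phase there is $\theta_x=C_nA^n$. For localized $A$ and $n\ge1$, the gain and loss then vanish at infinity and do not damp radiation. We take instead
\begin{equation}
\nabla\theta=Kv(x),\qquad v(x_0)=0,
\end{equation}
where $K$ is large and $v$ is a fixed regular gradient field flowing out of the point $x_0$. The potentials (\ref{map}) are then regular.

Writing $\psi=Ae^{i\theta}e^{-i\omega t}w$ turns (\ref{nls}) into
\begin{gather}
w_t=\cL w+N(w),\qquad \cL=\cS-Kv\cdot\nabla,\qquad \cS=\tfrac i2(\Delta+2a\cdot\nabla),\label{w}\\
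N(w)=-b\,(|w|^{2p}-1)w,\qquad b=(\gamma+is)A^{2p}.\nonumber
\end{gather}
The soliton becomes the circle of constants $w=e^{i\alpha}$.

Fix an integer $k>d/2$ and let $X$ be the space with norm
\[
\|w\|=\|Aw\|_{H^k}=\|e^{-i\theta}\psi\|_{H^k}.
\]
It contains the constants. Its norm is equivalent to $\sum_{j\le k}\|\nabla^jw\|_0$, where $\|u\|_0=\|Au\|_{L^2}$. From now on $C$ denotes constants independent of $K$ and of the solution. Since $H^k$ is an algebra,
\begin{equation}\label{lip}
\|N(w_1)-N(w_2)\|\le C(1+\|w_1\|+\|w_2\|)^{2p}\|w_1-w_2\| .
\end{equation}
The operator $\cL$ generates a group on $X$, because it is conjugate to $-i$ times a Schr\"odinger operator with a regular complex potential. Hence (\ref{w}) is locally well posed in both time directions, and a solution continues as long as its norm stays bounded.

We require two properties of $v$, both verified in Section~III.
\begin{itemize}
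\item[(G)] There are a seminorm $[\,\cdot\,]$ on $X$ and a number $\lambda>0$, independent of $K$, such that for large $K$ and $t\ge0$
\[
C^{-1}[w]\le\|w-w(x_0)\|\le C[w],\qquad [e^{t\cL}w]\le e^{-\lambda Kt}[w].
\]
\item[(T)] With $g=sA^{2p}$, the equation $v\cdot\nabla h=g-g(x_0)$ has a smooth real solution with $Ah\in H^{k+2}$.
\end{itemize}
Given (T), we define
\begin{equation}\label{beta}
\beta=-\tfrac12(\Delta h+2a\cdot\nabla h)(x_0).
\end{equation}
This number measures the effective nonlinear loss that the flow creates out of the conservative nonlinearity.

\begin{lemma}\label{l:P}
Assume (G) and (T). For large $K$, the function $e^{t\cL}w$ converges in $X$ to a constant $Pw$ as $t\to\infty$, and
\begin{equation}\label{P}
|Pw-w(x_0)|\le\epsilon_K[w],\qquad \epsilon_K\to0\ \text{ as }K\to\infty .
\end{equation}
The numbers $\beta_K=\re Pb$ satisfy $\beta_K\to\gamma A(x_0)^{2p}$. If $\gamma=0$, then $K\beta_K\to\beta$.
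\end{lemma}

\emph{Proof.} Let $\eta\ge0$ be smooth, with unit integral and support in the unit ball. For $0<\ell\le1$ put $\eta_\ell=\ell^{-d}\eta((x-x_0)/\ell)$ and $m_\ell(u)=\int\eta_\ell u$.

Since $k\ge(d+1)/2$, the Sobolev embedding gives $|u(x)-u(x_0)|\le C\ell^{1/2}[u]$ for $|x-x_0|\le\ell$. Also $\|\nabla\cdot(\eta_\ell v)\|_{L^1}\le C$, because $v(x_0)=0$. Integrating by parts against $u-u(x_0)$, we find
\[
|m_\ell(\cL u)|\le(C_\ell+CK\ell^{1/2})[u].
\]
By (G), the time derivative of $m_\ell(e^{t\cL}w)$ is therefore integrable. So $e^{t\cL}w$ tends to a constant $Pw$, and
\[
|Pw-w(x_0)|\le(C\ell^{1/2}+C_\ell/K)[w].
\]
Letting $K\to\infty$ and then $\ell\to0$ proves (\ref{P}), and with it the limit of $\beta_K$.

By construction $P1=1$ and $Pe^{t\cL}=P$, so $P\cL h=0$. Since $\cL h=\cS h-K(g-g(x_0))$, it follows that
\[
Pg=g(x_0)+K^{-1}P\cS h=g(x_0)-i\beta K^{-1}+o(K^{-1}).
\]
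For $\gamma=0$ we have $b=ig$, which gives the last claim. $\square$

\begin{theorem}\label{t:crit}
Assume (G) and (T), and suppose that $\gamma>0$, or that $\gamma=0$ and $\beta>0$. For every $R>\|1\|$ there is $K_R$ such that the following holds for $K\ge K_R$. The soliton is orbitally stable. Every solution with $\|w(0)\|\le R$ exists for all $t\ge0$ and satisfies one of
\begin{align*}
\text{\rm(i)}&\quad \|w(t)-e^{i\alpha}\|=O(e^{-\beta_Kt/4})\ \text{ for some real }\alpha,\\
\text{\rm(ii)}&\quad \|w(t)\|=O(e^{-\lambda Kt/4}).
\end{align*}
The data leading to (ii) form a closed subset of a Lipschitz graph of real codimension two.

If instead $\gamma=0$ and $\beta<0$, the soliton is orbitally unstable for all large $K$.
\end{theorem}

\emph{Proof.} Put
\[
c=Pw,\quad r=|c|,\quad q=[w],\quad f=r|r^{2p}-1|,\quad M=C(1+r+q)^{2p}.
\]
By (G) and (\ref{P}), $\|w\|$ is comparable to $r+q$ uniformly in large $K$. Moreover $\|w-c\|\le Cq$ and $|w(x_0)-c|\le\epsilon_Kq$. The difference $D=N(w)-N(c)$ thus obeys $[D]\le Mq$ and $|D(x_0)|\le\epsilon_KMq$. Using (\ref{P}) again and enlarging $C$, we get $|PD|\le\epsilon_KMq$. As $N(c)=-(r^{2p}-1)c\,b$, Duhamel's formula yields
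\begin{gather}
|\dot c+(Pb)(r^{2p}-1)c|\le\epsilon_KMq,\label{c}\\
\dot q\le-(\lambda K-M)q+Bf,\qquad B=1+[b].\label{q}
\end{gather}
Differential inequalities for nonsmooth quantities are meant in integrated form.

\emph{A Lyapunov function.} Set $\delta=|\beta_K|/(2B)$. By Lemma~\ref{l:P}, $\delta\le\delta_0$ for a fixed $\delta_0$, and $\liminf K\delta>0$ in all cases of the theorem. On any fixed region $r+q\le R'$ we therefore have, for large $K$,
\begin{equation}\label{large}
M\le\lambda K/2,\qquad \epsilon_KM\le\lambda K\delta/4,\qquad |\beta_K|\le\lambda K/2 .
\end{equation}
Suppose $\beta_K>0$. By (\ref{c}), $\frac{d}{dt}|r-1|\le-\beta_Kf+\epsilon_KMq$. Adding $\delta$ times (\ref{q}) shows that $E=|r-1|+\delta q$ satisfies
\begin{equation}\label{E}
\dot E\le-\tfrac12\beta_Kf-\tfrac14\lambda K\delta q .
\end{equation}

Initially $r+q\le R_1$, where $R_1$ depends only on $R$. Put $R_2=2+(1+\delta_0)R_1$ and $R'=R_1+R_2+2$. While $r+q\le R'$, the monotonicity of $E$ gives $r\le R_2$. Then (\ref{q}) gives $q\le R_1+1$ for large $K$. The solution thus never reaches $r+q=R'$. It is global, and (\ref{E}) holds for all $t\ge0$. For fixed $K$, the function $E$ is comparable to the distance from the circle $\{e^{i\alpha}\}$, so orbital stability follows.

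\emph{The alternative.} Suppose $E(t_1)<1$ for some $t_1$. Afterwards $r\ge1-E(t_1)>0$. Since $f\ge r|r-1|$, we have $\dot E\le-\frac12\beta_K\min(r,1)E$. Thus $E\to0$, and eventually $\dot E\le-\beta_KE/4$. By (\ref{c}), $\dot c$ decays at the same rate, which gives (i).

Otherwise $E\ge1$ for all $t$. By (\ref{E}), $f$ is integrable in time. It is also Lipschitz, so $f\to0$, and then $q\to0$ by (\ref{q}). Hence $r$ tends to $0$ or $1$, and $E\ge1$ excludes the latter. Once $r<1$, the inequality $E\ge1$ implies $f\le r\le\delta q$. Then (\ref{q}) and (\ref{large}) give $\dot q\le-\lambda Kq/4$, which proves (ii).

\emph{The exceptional set.} The condition that $E\ge1$ for all $t$ is closed under limits of initial data. Let $u$ be the difference of two solutions of type (ii). By (\ref{lip}), there is $M_1$, depending only on $R$, such that for $\lambda K>8M_1$
\[
\frac{d}{dt}\big(|Pu|-[u]\big)\ge\lambda K[u]-2M_1\big(|Pu|+[u]\big)\ge-2M_1\big(|Pu|-[u]\big).
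\]
If $|Pu|-[u]$ were positive at $t=0$, it could not decay at the rate $\lambda K/4$ required by (ii). So $|Pu(0)|\le[u(0)]$. On the exceptional set, the complex number $Pw$ is therefore a Lipschitz function of $w-Pw\in\ker P$.

\emph{Instability.} Let $\beta_K<0$, and start from a constant $w(0)>1$ arbitrarily close to $1$. The function $E_-=r-1-\delta q$ is initially positive. As long as $E_->0$ and $r+q\le3$, Eqs.~(\ref{c})--(\ref{large}) give
\[
\dot E_-\ge\tfrac12|\beta_K|f\ge\tfrac12|\beta_K|E_- .
\]
The solution must leave the region $r+q\le3$, which contains a fixed neighbourhood of the circle. $\square$

We remark that the argument for the exceptional set is the cone argument of inertial manifold theory~\cite{MS}. It applies here because the flow provides a large spectral gap, although the equation has no diffusion.

\section{Nonlinear Schr\"odinger Equation with Attracting Solitons}

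\subsection{Case $d=1$, linear gain and loss}

Take $k=1$ and $[w]=\|w'\|_0$. Since $\cS w=\frac i2A^{-2}(A^2w')'$, this part of $\cL$ conserves $[w]$. For smooth solutions of $w_t=\cL w$, an integration by parts gives
\[
\frac{d}{dt}[w]^2=-2K\re\int A^2\bar w'(vw')'\,dx=-K\int(v'-2av)A^2|w'|^2dx .
\]
We therefore solve $v'-2av=1$ with $v(x_0)=0$:
\begin{equation}\label{v1}
v(x)=A^2(x)\int_{x_0}^x\frac{dy}{A^2(y)} .
\end{equation}
The mapping (\ref{map}) becomes
\begin{equation}\label{pot1}
V_l=V-\tfrac12K^2v^2,\qquad W_l=K\big(v'-\tfrac12\big)+\gamma A^{2p},\qquad W_{nl}=-\gamma .
\end{equation}

Because $a$ is bounded, (\ref{dec1}) remains true, with another constant, when $0$ is replaced by $x_0$. Together with the bound on $a$, it gives
\begin{equation}\label{vb}
C^{-1}\min(1,|x-x_0|)\le|v(x)|\le C\min(1,|x-x_0|).
\end{equation}
Since $v'=1+2av$, the field $v$ is regular. By density we obtain, for all $w\in X$, the exact law
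\begin{equation}\label{exact}
[e^{t\cL}w]=e^{-Kt/2}[w].
\end{equation}
Condition (\ref{dec1}) also gives
\[
A(x)|w(x)-w(x_0)|\le C\int e^{-\kappa|x-y|}A(y)|w'(y)|\,dy ,
\]
so $\|w-w(x_0)\|_0\le C[w]$ by Young's inequality. Thus (G) holds with $\lambda=1/2$.

The law (\ref{exact}) has a simple meaning. The Darboux transformation with seed $Ae^{i\theta}$ adds $-(\ln A+i\theta)''$ to the potential, and this turns the imaginary part $K(v'-\frac12)$ into the constant $-K/2$. The linear problem is thus the partner of a real one with uniform loss. Darboux transformations that add one complex eigenvalue to a real potential are known~\cite{Darboux}. Here such a transformation is fitted to a prescribed amplitude.

To verify (T), take $h'=(g-g(x_0))/v$, which is regular by (\ref{vb}). In the variable $z=\int_{x_0}^xA^{-2}$ we have $A^2h'=(g-g(x_0))/z$. At $z=0$ it follows that $h''+2ah'=A^{-4}\partial_z(A^2h')=\frac12A^{-4}g_{zz}$, so that
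\begin{equation}\label{beta1}
\beta=-\frac{(A^2g')'}{4A^2}\bigg|_{x=x_0},\qquad g=sA^{2p}.
\end{equation}
The function $(A^2g')'$ has zero integral. If it were nowhere negative, it would vanish identically. As $A^2g'$ and $g$ decay, this would force $g\equiv0$. We have proved the following.

\begin{theorem}\label{t:one}
Let $d=1$ and $s\not\equiv0$. There are points $x_0$ at which (\ref{beta1}) is positive. For any such point, the potentials (\ref{pot1}) with $\gamma=0$ make the soliton an attractor in the sense of Theorem~\ref{t:crit}, with $k=1$ and $\beta_K\sim\beta/K$. If (\ref{beta1}) is negative, the soliton is unstable for large $K$.
\end{theorem}

The hypothesis $s\not\equiv0$ is necessary. Without it the equation is linear, and all multiples of the solution are stationary.

As an example take $V=0$, $s=-1$, $\omega=-1/2$ and $A^{2p}=\frac{p+1}{2}\sech^2px$. The sign of $\beta$ is that of $(A^{2p+2})''(x_0)$, so the stability condition is
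\begin{equation}
\tanh^2(px_0)>\frac{p}{3p+2}.
\end{equation}
With focusing nonlinearity the source must thus lie on the flank of the soliton.

In the cubic case, put $\xi=x_0+\frac12\sinh2x_0$. Then
\begin{gather*}
\psi=\sech x\,\exp\big[\tfrac{i}{2}K(x-\xi)\tanh x+\tfrac i2t\big],\\
V_l=-\tfrac18K^2\big[\tanh x+(x-\xi)\sech^2x\big]^2,\\
W_l=K\sech^2x\,\big[1-(x-\xi)\tanh x\big]-\tfrac12K .
\end{gather*}
For large $K$ this solution is attracting if $\tanh^2x_0>1/5$, and unstable if $\tanh^2x_0<1/5$.

In the quintic case the real soliton is unstable by collapse~\cite{Weinstein}. Here $v=\frac12(\tanh2x-\mu\sech2x)$ with $\mu=\sinh2x_0$, and the mapped soliton is attracting for $\mu^2>1/3$ and large $K$.

Any finite number of periods of the dn waves of~\cite{Salerno} can also be treated. One continues the amplitude by exponential tails, which changes $V$ only outside the chosen interval.

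\subsection{Case $d=1$, nonlinear loss}

With nonlinear loss, a single choice of $K$ works for data of every size.

\begin{theorem}\label{t:glob}
Let $d=1$, let $x_0$ be arbitrary, and suppose
\begin{equation}\label{gam}
\gamma>\frac{p}{\sqrt{2p+1}}\,\sup|s| .
\end{equation}
For all sufficiently large $K$, every $H^1$ solution of (\ref{nls}) with the potentials (\ref{pot1}) exists for all $t\ge0$. It converges exponentially in $H^1$ either to $Ae^{i(\theta-\omega t+\alpha)}$, for some real $\alpha$, or to zero. The data that converge to zero form a closed nowhere dense set.
\end{theorem}

\emph{Proof.} Translate $x_0$ to $0$ and keep the notation $r$, $q$. We show that every solution enters a ball whose radius is independent of $K$. Theorem~\ref{t:crit} then applies.

By (\ref{exact}), $\frac{d}{dt}q^2=-Kq^2+2\re\int A^2\bar w'N(w)'$. We use the pointwise bound
\[
\re\big[(\gamma+is)\,\bar w'\,(|w|^{2p}w)'\big]\ge\big((p+1)\gamma-p|\gamma+is|\big)|w|^{2p}|w'|^2 ,
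\]
which is the monotonicity inequality of Ginzburg--Landau theory~\cite{OY}. By (\ref{gam}), the coefficient on the right has a positive lower bound. Since $|b'|\le CA^{2p}$, the remaining terms of top degree are at most $C\int A^{2p+2}|w|^{2p+1}|w'|$. Young's inequality gives, for some $C_1>0$,
\begin{equation}\label{q2}
\frac{d}{dt}q^2\le-Kq^2+C_1\int|\psi|^{2p+2}+C\|w\|^2 .
\end{equation}

We cancel the middle term with a weighted mass. For $\pm x>0$ and $0<\ell\le1$ put
\[
\tau(x)=\frac{\int_x^{\pm\infty}A^2}{\big|\int_0^{\pm\infty}A^2\big|},\qquad
G=\tau\min(1,|x|/\ell),\qquad \phi=\frac{G}{A^2v}.
\]
By (\ref{dec1}) and the bound on $a$, the function $|\tau|$ is comparable to $A^2$. With (\ref{vb}), this shows that $\phi$ is bounded and Lipschitz, and that $\phi\ge\phi_0>0$ with $\phi_0$ independent of $\ell$. Since $|\tau|\le1$ and $\tau'<0$ on each half-line, we have $G'\le1/\ell$ for $|x|<\ell$ and $G'\le0$ elsewhere. Using (\ref{P}),
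\[
\int G'|w|^2\le2\sup_{|x|\le\ell}|w|^2\le4r^2+C(\ell+\epsilon_K^2)q^2 .
\]
From (\ref{w}), the mass $I=\int\phi A^2|w|^2$ satisfies
\begin{align*}
\dot I&=K\int G'|w|^2+\int A^2\phi'\operatorname{Im}(\bar ww')-2\gamma\int\phi\big(|\psi|^{2p+2}-A^{2p}|\psi|^2\big)\\
&\le4Kr^2+CK(\ell+\epsilon_K^2)q^2-2\gamma\phi_0\int|\psi|^{2p+2}+C_\ell\|w\|^2 .
\end{align*}
Set $\nu=C_1/(2\gamma\phi_0)$ and $J=q^2+\nu I$. Fix $\ell$ small and then take $K$ large. Combining the last estimate with (\ref{q2}), we get
\begin{equation}\label{J}
\dot J\le-\tfrac12Kq^2+5\nu Kr^2,\qquad q^2\le J\le C_2(r^2+q^2).
\end{equation}

Let $\Gamma=C_2(1+20\nu)$ and $H=\max(J,\Gamma r^2)$. This quantity is comparable to $\|w\|^2$ uniformly in $K$. There are two cases.

If $J\ge\Gamma r^2$, then $q^2\ge20\nu r^2$, and (\ref{J}) gives $\dot J\le-Kq^2/4\le-KJ/C$.

If $\Gamma r^2\ge J$ and $r\ge2$, then $q\le\Gamma^{1/2}r$. Equation (\ref{c}), which holds for solutions of any size, gives
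\[
\dot r\le-\tfrac34\beta_Kr^{2p+1}+C\epsilon_Kr^{2p+1}\le-\beta_Kr
\]
for large $K$, because $\beta_K\to\gamma A(0)^{2p}>0$.

Hence $\dot H\le-\beta_KH$ whenever $H\ge4\Gamma$. Every solution is therefore global and reaches the set $H\le4\Gamma$. This set lies in a ball of radius $R$ independent of $K$. Taking $K\ge K_R$ in Theorem~\ref{t:crit} proves the convergence.

The basin of the soliton is open, so its complement $Z$ is closed. The time-$T$ map is a local homeomorphism, by well-posedness in both time directions. If $Z$ had an interior point, then for large $T$ this map would carry a neighbourhood of it onto an open subset of the ball $\|w\|<R$. That subset would lie in the graph of Theorem~\ref{t:crit}, which is impossible. $\square$

For the Kerr nonlinearity, (\ref{gam}) reads $\gamma>\sup|s|/\sqrt3$. Since $\beta_K\to\gamma A(x_0)^{2p}$, any prescribed convergence rate is reached by choosing first $\gamma$ and then $K$.

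\subsection{General case}

Let $d\ge2$ and translate $x_0$ to $0$. Condition (\ref{decd}) survives with a smaller $\kappa$. We replace the exact law (\ref{exact}) by the fact that an expanding flow damps high derivatives faster, which is familiar from the study of self-similar blow-up~\cite{MRRS}. Fix an integer
\begin{equation}\label{k}
k\ge1+\frac d2+\sup_x\,x\cdot a(x).
\end{equation}
Let $\zeta>0$ be smooth, with $\zeta=1$ on $[0,1]$, and with $\rho\zeta(\rho)$ nondecreasing and constant for $\rho\ge2$. For $L\ge1$, to be chosen below, put
\begin{equation}\label{vd}
v(x)=\zeta(|x|/L)\,x .
\end{equation}
This is a regular gradient field. The matrix $\nabla v$ is nonnegative and equals the identity for $|x|\le L$. Also $|\nabla^jv|\le CL^{1-j}$ for $j\ge1$, and $|v|\ge L$ for $|x|\ge L$.

We first construct the seminorm. By (\ref{decd}), outside a sufficiently large ball $\Omega$,
\[
\nabla\cdot\big(A^2x/\sqrt{1+|x|^2}\,\big)\le-\kappa A^2 .
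\]
Integration against $|u|^2$ gives $\kappa\|u\|_0^2\le C\int_\Omega|u|^2+2\|u\|_0\|\nabla u\|_0$. With $\eta$ as in Lemma~\ref{l:P}, the Poincar\'e inequality on $\Omega$ then yields
\[
\Big\|u-\int\eta u\Big\|_0\le C\|\nabla u\|_0 .
\]
Put $n_j=\int\eta\,\nabla^jw$ for $1\le j<k$. Iterating the last inequality,
\begin{equation}\label{poin}
\|\nabla^jw\|_0\le C\Big(\sum_{j\le l<k}|n_l|+\|\nabla^kw\|_0\Big),\qquad1\le j\le k .
\end{equation}
For each $0<\varepsilon<1$, the seminorm
\[
[w]^2=\|\nabla^kw\|_0^2+\sum_{j=1}^{k-1}\varepsilon^{k-j}|n_j|^2
\]
is therefore equivalent to $\|w-w(0)\|$, with constants independent of $L$.

We now compute the contribution of the transport term $w_t=-v\cdot\nabla w$, for smooth $w$. Leibniz's rule and an integration by parts give
\[
\frac12\frac{d}{dt}\|\nabla^kw\|_0^2\le\int\Big(\tfrac12\nabla\cdot v+v\cdot a-k\,\mathbf 1_{|x|\le L}\Big)A^2|\nabla^kw|^2+\frac{C_\varepsilon}{L}[w]^2 .
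\]
For $|x|\le L$ the bracket is at most $-1$, by (\ref{k}). For $|x|>L$ it is at most $C-\kappa L$, which is below $-1$ for large $L$.

On the support of $\eta$ we have $v=x$, so $\dot n_j=-jn_j-\int\eta\,(x\cdot\nabla)\nabla^jw$. By (\ref{poin}),
\[
\frac12\frac{d}{dt}|n_j|^2\le-\tfrac34|n_j|^2+C\Big(\sum_{j<l<k}|n_l|^2+\|\nabla^kw\|_0^2\Big).
\]
Summing with the weights $\varepsilon^{k-j}$, we obtain
\[
\frac12\frac{d}{dt}[w]^2\le\Big(-\frac34+C\varepsilon+\frac{C_\varepsilon}{L}\Big)[w]^2\le-\frac12[w]^2 ,
\]
provided we fix first $\varepsilon$ small and then $L$ large.

The operator $\cS$ contributes at most $C[w]^2$. Indeed, it is skew-symmetric for $\|\cdot\|_0$, and its commutator with $\nabla^k$ contains only derivatives of orders $1$ to $k$, with bounded coefficients. In $\int\eta\,\nabla^j\cS w$, all derivatives but one can be moved off $w$ by integration by parts. For the full operator $\cL$ we thus have
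\[
\frac12\frac{d}{dt}[w]^2\le\Big(C-\frac K2\Big)[w]^2 .
\]
By density, (G) holds with $\lambda=1/4$.

For (T), put $Q(x)=(g(x)-g(0))/\zeta(|x|/L)$ and $h(x)=\int_0^1Q(\rho x)\,d\rho/\rho$. Then $x\cdot\nabla h=Q$, which is the required equation. All derivatives of $h$ grow at most polynomially, so $Ah\in H^{k+2}$. At the origin $\nabla h=\nabla g$ and $\Delta h=\frac12\Delta g$. Hence
\begin{equation}\label{betad}
\beta=-\frac{\nabla\cdot(A^4\nabla g)}{4A^4}\bigg|_{x=x_0}.
\end{equation}
The numerator has zero integral. If it were nowhere negative, it would vanish identically. Multiplying by $g$ and integrating would then give $\nabla g\equiv0$, and so $g\equiv0$. This proves the general result.

\begin{theorem}\label{t:gen}
Let $d\ge2$ and $s\not\equiv0$. There are points $x_0$ at which (\ref{betad}) is positive. For any such point, take the flow (\ref{vd}) centred at $x_0$ and $k$ as in (\ref{k}). Then the potentials (\ref{map}) with $\gamma=0$ make the soliton an attractor in the sense of Theorem~\ref{t:crit}. If $\gamma>0$, the same is true for every $x_0$ and every $s$.
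\end{theorem}

The radial ground states of the focusing cubic equation in two and three dimensions satisfy our assumptions. Harnack's inequality and interior estimates make $a$ regular, and the radial logarithmic derivative of $A$ tends to $-\sqrt{-2\omega}$. Both solitons are unstable by collapse in the real equation~\cite{Weinstein,BC}. Theorem~\ref{t:gen} turns them into attractors without any nonlinear loss.

\section{Conclusions}

We have shown that the mapping between real and complex NLS equations can be chosen to guarantee nonlinear asymptotic stability, in addition to a real frequency. A strong flow out of one point damps all perturbations except the overall complex amplitude. The modulus of that amplitude is restored by nonlinear loss or, for a well-placed source, by the conservative nonlinearity acting through the flow. In one dimension the potentials are given by a single quadrature, and nonlinear loss makes the attraction global apart from a nowhere dense set.

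The results do not cover profiles with nodes or infinite periodic waves. The potentials are strong, and we have not computed the thresholds $K_R$. In Theorems~\ref{t:one} and~\ref{t:gen} the initial data are measured after removal of the phase $\theta$, whereas Theorem~\ref{t:glob} has no such restriction. We do not claim that the constant in (\ref{gam}) is optimal.

\end{document}
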